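\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\im}{Im}

\title{A gap around the exceptional locus in the\\ perfect compactification of $A_g$}
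\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our starting point is the work of Shepherd-Barron \cite{SB1,SB2} on the class
$L_g=12H_g-D_g$ on the perfect compactification $A_g^P$ of $A_g$ (see below
for the notation). He showed that $L_g$ is nef and that, over any field, its
exceptional locus is the closure $A^P_{1,g-1}$ of the set of principally
polarized abelian varieties (ppavs) that split off an elliptic curve.
Semi-ampleness in positive characteristic then follows from Keel's theorem
\cite{Ke}. By \cite{N,CMM}, his description of the exceptional locus implies
that there is some $\eps>0$ such that $L_g.C\ge\eps H_g.C$ for every curve $C$
not contained in $A^P_{1,g-1}$, but it gives no value for $\eps$. Here we find
the order of magnitude of the best $\eps$, as a function of $g$, in every
characteristic. It is $1/g$ in characteristic $p$, whereas in characteristic
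zero $\eps$ can be taken independent of $g$.

For comparison, a family of Jacobians of generically smooth curves satisfies
the slope inequality $D_g.C\le(8+4/g)H_g.C$. This is due to Cornalba--Harris
and Xiao \cite{CH,X}, and to Moriwaki \cite{M} in positive characteristic.
Our examples show that in characteristic $p$ it does not extend to ppavs
without elliptic factors, even if $8+4/g$ is replaced by an arbitrary constant
less than $12$.

We keep the notation of \cite{SB2} and work over an algebraically closed field
$k$. So $\sA_g$ is the stack of $g$-dimensional ppavs, $\sA_g^P$ is its perfect
compactification, and $A_g$, $A_g^P$ are the coarse spaces. The Hodge line
bundle is $H_g$ and the boundary is $D_g$; the class $aH_g-D_g$ is ample for
$a>12$ \cite{SB1}. A \emph{factor} of a ppav always means a factor as a
polarized variety. The exceptional locus $\Exc(L_g)$ is the union of the
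subvarieties $Z$ with $L_g^{\dim Z}.Z=0$. For $g\ge2$ put
$$\eps_g=\inf\frac{L_g.C}{H_g.C},$$
where $C$ runs over the irreducible curves in $A_g^P$ that are not contained in
$A^P_{1,g-1}$ and have $H_g.C>0$. Curves lying in the boundary are included.

The following is our main result.

\begin{theorem}\label{main} \textup{(= Theorem \ref{final})} Let $g\ge2$.
\begin{enumerate}
\item[(i)] In every characteristic, $\eps_g\ge 1/(g+1)$.
\item[(ii)] If $\ch k=p>0$ and $g\ge5$, then $\eps_g\le 12(p^2-1)/g$.
\item[(iii)] There is an absolute constant $\eps_0>0$ such that
$\eps_g\ge\eps_0$ for all $g$ if $\ch k=0$.
\item[(iv)] Every $d$-dimensional subvariety $Z$ of $A_g^P$ that is not
contained in $A^P_{1,g-1}$ satisfies
$$L_g^d.Z\ \ge\ \Big(\frac{\eps_g}{1+\eps_g}\Big)^d(13H_g-D_g)^d.Z .$$
\end{enumerate}
\end{theorem}

As $A^P_{1,g-1}$ is covered by $j$-lines, on which $L_g$ is trivial, (i) and
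(iv) contain the equality $\Exc(L_g)=A^P_{1,g-1}$ of \cite{SB2}. We do not
determine $\eps_g$ exactly. In particular, we do not know whether $g\eps_g$
tends to $12(p^2-1)$ in characteristic $p$, nor whether $\eps_g=2$ for large
$g$ in characteristic zero. The corresponding statement about base loci
(Corollary \ref{base}) is proved only in the interior $A_g$.

Several ideas are borrowed. The treatment of the boundary by writing a perfect
form as a sum of squares comes from \cite{SB1,SB2}, and the use of theta
functions to produce modular forms of slope close to $12$ goes back to
Weissauer \cite{W}. Proposition \ref{forms} was suggested by the formula of
de Jong and Shokrieh \cite{dJS} for the N\'eron--Tate height of a theta divisor;
we use the intersection of two theta divisors instead. Other sources are
named where they are used.

\section{Products, and an example}

For a real quadratic form $T$ on a lattice $\Xi$, let $\min T$ be its infimum on
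$\Xi\setminus\{0\}$. Forms pair with symmetric tensors by
$\langle T,\xi^2\rangle=T(\xi)$. For a positive definite
$Y\in\Sym^2\Xi_\R$ put
$$\phi(Y)=\min\{\langle T,Y\rangle:\ \min T\ge1\}.$$
By Voronoi's theory, $\phi$ is the function that is linear on each perfect cone
and takes the value $1$ on the square of each primitive vector. That is, it is
the support function of $D_g$.

We shall freely replace a curve in $A_g^P$ by a smooth finite cover $C$ that
maps to $\sA_g^P$, and we write $K=k(C)$. Let $A$ be a ppav over $K$ with
semistable reduction, and $\lambda(A)$ the degree of its Hodge bundle. For
$c\in C$ let $\Xi_c$ be the cocharacter group of the toric part of the
reduction at $c$, and $Y_c\in\Sym^2\Xi_{c,\Q}$ the monodromy pairing. Then
\cite[Ch.~IV]{FC}
\begin{equation}\label{degrees}
H_g.C=\lambda(A),\qquad D_g.C=\sum_c\phi(Y_c).
\end{equation}
For an elliptic curve $E$, the tensor $Y_c$ is the order $y_c$ of the pole of
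$j$, and $\sum y_c=12\lambda(E)$.

Both numbers in \eqref{degrees} are additive in products of ppavs \cite{SB2}.
For instance, over $\C$ the divisor $A^P_{1,1}$ has class proportional to
$10H_2-D_2$ and can be contracted to a point \cite{SB2}, so that $\eps_2=2$.
Multiplying by a fixed Jacobian gives $\eps_g\le2$ for $g\ge4$.

In characteristic $p$ there are much steeper families. They are obtained by
gluing along torsion, in the manner of Frey and Kani \cite{FK}, after applying
Frobenius to one isogeny factor only.

\begin{proposition}\label{example}
Suppose that $\ch k=p>0$ and that $g\ge2$ is prime to $p$. Then there is a
family of $g$-dimensional ppavs whose geometric generic member has no elliptic
factor and for which
$$H_g.C>0,\qquad D_g.C\ \ge\ \frac{12g}{g+p^2-1}\,H_g.C .$$
\end{proposition}

\begin{proof}
Let $E$ be a non-isotrivial semistable elliptic curve over $K$. Give $E^g$ the
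product polarization, put $\one=(1,\dots,1)$ and let $P\subset E^g$ be the
kernel of the sum map. The isogeny $E\times P\to E^g$, $(e,x)\mapsto e\one+x$,
pulls the polarization back to the product of $g$ times the polarization of $E$
and the induced polarization of $P$. Its kernel $\{(e,-e\one):e\in E[g]\}$ is
maximal isotropic.

Let $F:E\to E'=E^{(p^2)}$ be the Frobenius isogeny of degree $p^2$. Then
$p^{-1}F:E[g]\to E'[g]$ preserves the Weil pairing. So the analogous
polarization of $E'\times P$ descends to a principal polarization of
$$A=(E'\times P)\big/\{(p^{-1}Fe,-e\one):e\in E[g]\}.$$
An isogeny of degree prime to $p$ does not change $\lambda$, so
$$\lambda(A)=(p^2+g-1)\lambda(E).$$

The map $(p^{-1}F,1)$ induces a quasi-isogeny $E^g\to A$ that respects the
polarizations and is an isomorphism on $\ell$-adic Tate modules for
$\ell\ne p$. At a point $c$ of bad reduction, use it to identify
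$\Xi_c(A)_\Q$ with $\Q^g$. Then $Y_c=y_c\sum e_i^2$, where $e_1,\dots,e_g$ is the
standard basis, and $\Xi_c(A)$ agrees with $\Z^g$ away from $p$. On the Tate
curve $F$ is the $p^2$-th power map, so $p^{-1}F$ is multiplication by $p$ on
cocharacters. Hence $\Xi_c(A)\otimes\Z_p$ is the direct sum of
$p^{-1}\Z_p\one$ and the vectors in $\Z_p^g$ with sum zero. Therefore
$$\Xi_c(A)=\Z^g+p^{-1}\Z\one .$$
This lattice contains the $e_i$, so $\phi(Y_c)\ge gy_c$ and
$D_g.C\ge12g\lambda(E)$.

Finally, $\End(A_{\overline K})_\Q=M_g(\Q)$, with transposition as the Rosati
involution. An elliptic factor would give an orthogonal projector
$uu^t/|u|^2$, with $u\in\Z^g$ primitive, that preserves $\Xi_c(A)$. Applying it
to $\Z^g$ shows that $u/|u|^2\in\Xi_c(A)$, so $|u|^2$ is $1$ or $p$. In the first
case $u=\pm e_i$ and the projector takes $\one/p$ to $e_i/p\notin\Xi_c(A)$. In
the second, $u\equiv m\one\pmod p$ with $m$ prime to $p$, so that
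$0\equiv|u|^2\equiv gm^2\pmod p$. Both are impossible.
\end{proof}

\section{Curves in the perfect boundary}

Suppose that the generic point of $C$ lies in the stratum given by a perfect
cone $\sigma$, and that the torus there has cocharacter group $\Lambda$, of rank
$r\ge1$. This point determines a $(g-r)$-dimensional ppav $B$ over $K$ and an
extension class $z\in\Lambda\otimes B(K)$, and $H_g.C=\lambda(B)$. Fix a perfect
form $Q$ on $\Lambda$ with $\min Q=1$ whose cone contains $\sigma$. We measure
lengths in $\Lambda_\R$ by $Q$, and write $d(x)$ for the distance from $x$ to
$\Lambda$. Put
$$\psi(d)=d-d^2\quad(0\le d\le\tfrac12),\qquad\psi(d)=\tfrac14\quad(d\ge\tfrac12).$$
The open balls of radius $1/2$ about the lattice points are disjoint, so
\begin{equation}\label{envelope}
\psi(d(x))=\max\{\tfrac14-Q(x-\beta):\ d(\beta)\ge\tfrac12\}.
\end{equation}

Let $\sN$ be the restriction of the Poincar\'e bundle of $B$ to the diagonal;
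it is symmetric and rigidified and defines twice the polarization. A rational
quadratic form $T$ on $\Lambda$ defines a $\Q$-line bundle $\sN_T$ on
$\Lambda\otimes B$, linear in $T$, such that $\sN_{\ell^2}=\ell^*\sN$ for
$\ell\in\Lambda^\vee$. We write $\hat h$ and $\hat h_Q$ for the N\'eron--Tate
heights given by $\sN$ and $\sN_Q$.

For $c\in C$, let $\Xi_c$ and $Y_c$ be the data attached to $B$. The valuation of
a lift of $z$ to the Raynaud uniformization of $B$, divided by $Y_c$, is a linear
map $x_c:\Xi_c\to\Lambda_\R$. It is well defined modulo maps to $\Lambda$. Let
$\widetilde Y_c\in\Sym^2(\Lambda\oplus\Xi_c)_\R$ be the image of $Y_c$ under
$n\mapsto(x_cn,n)$.

\begin{lemma}\label{charts}
For each point $c$ of bad reduction of $B$, let $T_c$ be a real quadratic form on
$\Lambda\oplus\Xi_c$ with $\min T_c\ge1$ and $T_c|_\Lambda=Q$. Then
$$D_g.C\le\sum_c\langle T_c,\widetilde Y_c\rangle-\hat h_Q(z).$$
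\end{lemma}

\begin{proof}
The conditions on $T_c$ define a locally finite rational polyhedron, so we may
assume that $T_c$ is rational. We suppress the powers needed to clear
denominators. At points of good reduction put $T_c=Q$.

We use the boundary charts of \cite[Ch.~IV, VI]{FC}; see also \cite{La}, where
the closures of the strata are described. Along a stratum with cocharacter
group $\Xi$, the chart is a completed torus embedding whose algebra is a sum of
the line bundles $\sN_T$, for forms $T$ on $\Xi$. Write $q^T$ for a local
generator of $\sN_T$. It has order $T(\xi)$ along the boundary divisor given by
$\xi^2$. So $q^T$ is a section of $\sO(-D_g)$ if $\min T\ge1$, and $q^Q$ generates
$\sO(-D_g)$ along the stratum of $\sigma$. This identifies $\sO(-D_g)$ with
$z^*\sN_Q$ at the generic point of $C$.

In the chart at $c$ the lattice is $\Lambda\oplus\Xi_c$, the choice of a splitting
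corresponding to the choice of a lift of $z$. The monomials $q^T$ with
$T|_\Lambda=0$ are the products of the periods of $B$ and the coordinates of this
lift, so
\begin{equation}\label{order}
\ord_cq^T=\langle T,\widetilde Y_c\rangle .
\end{equation}
The monomials with $T|_\Lambda=Q$ are the trivializations of $z^*\sN_Q$ given by
the uniformization of the Poincar\'e bundle. For them \eqref{order} remains true
if $\ord_c$ is taken with respect to N\'eron's canonical metric. Indeed, by the
case $T|_\Lambda=0$, the formula defines a metric that is independent of $T$ and
of the lift. For $T=Q\oplus0$ its right side is homogeneous quadratic in $x_c$.
So this metric makes $[2]^*\sN_Q\cong\sN_Q^4$ an isometry, and that characterizes
the canonical metric.

Now let $s$ be a non-zero element of $z^*\sN_Q$, and write $s=f_cq^{T_c}$ at $c$.
Then $\hat h_Q(z)=\sum_c(\ord_cf_c+\langle T_c,\widetilde Y_c\rangle)$. As a rational
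section of $\sO(-D_g)|_C$, the order of $s$ at $c$ is at least $\ord_cf_c$. The
lemma follows.
\end{proof}

For an elliptic curve $E$ over $K$ and $z\in\Lambda\otimes E(K)$, each $x_c$ is a
point of $\Lambda_\R/\Lambda$, defined up to sign. We put
$$\Phi(E,z)=\hat h_Q(z)+\sum_cy_c\,\psi(d(x_c)).$$
After extending $K$, write $B=B'\times E_1\times\dots\times E_m$, where the $E_j$
are elliptic and $B'_{\overline K}$ has no elliptic factor, and write
$z=(z',z_1,\dots,z_m)$ accordingly. Let $g'=\dim B'$, and let $L_{g'}.C$ be the
degree of $L_{g'}$ on the family $B'$ (zero if $g'=0$).

\begin{proposition}\label{split}
We have $L_g.C\ge L_{g'}.C+\sum_j\Phi(E_j,z_j)$. If $C$ does not map into
$A^P_{1,g-1}$, then every $z_j$ is non-zero.
\end{proposition}

\begin{proof}
Fix $c$, let $j$ run over the indices for which $E_j$ has bad reduction at $c$,
and drop $c$ from the notation. Choose $T'$ with $\min T'\ge1$ and
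$\langle T',Y'\rangle=\phi(Y')$. Choose $\beta_j$ attaining the maximum in
\eqref{envelope} for $x=x_j$. For $v\in\Lambda$, $n'\in\Xi'$ and $n_j\in\Z$ put
$$T(v,n',(n_j))=Q\Big(v-x'n'-\sum n_j\beta_j\Big)+T'(n')+\tfrac34\sum n_j^2 .$$
This is at least $1$ if $n'\ne0$ or if $\sum n_j^2\ge2$. If $n'=0$ and
$\sum n_j^2=1$, it is at least $\frac14+\frac34$. On $\Lambda$ it is $Q$. So
$\min T\ge1$. Moreover,
$$\langle T,\widetilde Y\rangle=\phi(Y')+\sum y_j\big(\tfrac34+Q(x_j-\beta_j)\big)
=\phi(Y')+\sum y_j\big(1-\psi(d(x_j))\big).$$
The inequality now follows from Lemma \ref{charts}, because
$\hat h_Q(z)\ge\sum\hat h_Q(z_j)$ and $\sum_cy_{j,c}=12\lambda(E_j)$.

If $z_j=0$, then the degeneration data at the generic point are the product of
$E_j$ and degeneration data of dimension $g-1$. So this point lies in the image
of $\sA_1^P\times\sA^P_{g-1}$.
\end{proof}

It remains to bound $\Phi(E,z)$ from below, for an arbitrary lattice with
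$\min Q=1$. The first bound holds in all characteristics. Its proof is a
transference argument in the spirit of Banaszczyk \cite{B}.

\begin{proposition}\label{transfer}
If $z\ne0$, then $\Phi(E,z)\ge\dfrac2{r+5}\,\lambda(E)$.
\end{proposition}

\begin{proof}
Write $\|x\|$ for the distance from $x\in\R$ to $\Z$, and
$B_2(x)=\frac16-\psi(\|x\|)$ for the periodic Bernoulli function. For
$0\ne P\in E(K)$, Tate's formulae for the local heights \cite[VI.4]{Si} give
$\hat h(P)\ge\sum y_cB_2(x_c(P))$. That is,
\begin{equation}\label{tate}
\hat h(P)+\sum_cy_c\,\psi(\|x_c(P)\|)\ge2\lambda(E).
\end{equation}

Consider $f(x)=\max(0,\frac16-d(x))$ on the torus $\Lambda_\R/\Lambda$, and the
probability measure $\mu(\ell)=|\hat f(\ell)|^2/\int f^2$ on $\Lambda^\vee$. By
Parseval's formula, for $v\in\Lambda_\R$,
$$\sum_\ell\mu(\ell)\ell(v)^2=\frac{\int(\partial_vf)^2}{4\pi^2\int f^2}
=\frac{9(r+1)(r+2)}{2\pi^2r}\,Q(v)\le\frac{r+5}2\,Q(v).$$
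So the numbers $m_\ell=2\mu(\ell)/(r+5)$ satisfy $\sum m_\ell\le1$ and
$\sum m_\ell\ell^2\le Q$. Hence $\sum m_\ell\hat h(\ell z)\le\hat h_Q(z)$, and
$\sum m_\ell\|\ell(x)\|\le d(x)$ by Cauchy--Schwarz. As $\psi$ is concave and
non-decreasing, with $\psi(0)=0$, it follows that
$\sum m_\ell\psi(\|\ell(x)\|)\le\psi(d(x))$. Applying \eqref{tate} to the points
$\ell z$ gives
$$\Phi(E,z)\ge2\lambda(E)\sum_{\ell\notin G}m_\ell,\qquad
G=\{\ell\in\Lambda^\vee:\ell z=0\}.$$

Since $G$ is a proper subgroup, there is $x\notin\Lambda$ with $\ell(x)\in\Z$ for
all $\ell\in G$. We may assume that $d(x)\ge1/3$: if $x$ has length less than
$1/3$, then some multiple of it has length in $[1/3,2/3]$. Then $f$ is orthogonal
to its translate by $x$, so that $\sum\mu(\ell)\cos2\pi\ell(x)=0$. Therefore
$\mu(G)\le1/2$, and $\sum_{\ell\notin G}m_\ell\ge1/(r+5)$.
\end{proof}

Over $\C$ the dependence on $r$ can be removed. The idea is to cut off the
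logarithm of the distance to the zero section inside a tube whose radius depends
only on the shortest period; compare Lazarsfeld's bound for Seshadri constants
\cite{L1}.

\begin{proposition}\label{analytic}
There is an absolute constant $\kappa>0$ such that, if $k=\C$ and $z\ne0$, then
$\Phi(E,z)\ge\kappa\lambda(E)$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi(E,z)$ and $\lambda=\lambda(E)$; we may assume that $\lambda>0$.
The constants implied by $\ll$ are absolute, and in particular do not depend on
$r$.

Let $\widetilde C$ be the Riemann surface of pairs consisting of a smooth fibre
$E_c$ and a primitive class in $H_1(E_c,\Z)$, up to sign. Taking this class as the
period $1$, write $E_c=\C/(\Z+\Z\tau)$ with $\tau=s+it$. Then $\tau$ is a proper
map of degree $12\lambda$ from $\widetilde C$ to the upper half plane modulo $\Z$.
The part $t>2$ is identified with a union of punctured discs around the bad points
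of $C$. The part $t\ge1/4$ maps to $C$ with fibres of absolutely bounded size. We
take derivatives with respect to $\tau$ and integrate against $ds\,dt$. Laplacians
and Dirichlet integrals are conformally invariant, so the branch points of $\tau$
do no harm.

Locally write $z=a+\tau b$ with $a,b\in\Lambda_\R$, and put $d=d(b)$. This is a
function on $\widetilde C$, and it tends to $d(x_c)$ at the puncture $c$. As $t$
and $tb=\im z$ are harmonic, $t\chi(b)$ is subharmonic for every convex function
$\chi$, and
$$e:=\Delta(tQ(b))=2t|\nabla b|^2 .$$
The measure $e\,ds\,dt$ descends to $C$. It is the curvature of the canonical
metric on $z^*\sN_Q$, and its total mass is $\hat h_Q(z)$ \cite{CDMZ}. By
\eqref{envelope} the function $\psi(d(x))+Q(x)$ is convex, so
\begin{equation}\label{lap}
\Delta\big(t\psi(d)\big)\ge-e
\end{equation}
in the sense of distributions.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
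\int_{1/4\le t\le2}\psi(d)\ \ll\ \Phi+\sqrt{\Phi\lambda}.
\end{equation}
Put $M(t)=\int_{\im\tau=t}\psi(d)\,ds$, so that
$M(\infty)=\sum y_c\psi(d(x_c))$. By \eqref{lap}, the derivative $(tM)'$ decreases
by at most $\int_{t\ge1/4}e\ll\Phi$ along any subinterval of $[1/4,\infty)$. Its
mean over $[1/4,t]$ tends to $M(\infty)\le\Phi$. So $(tM)'$ is bounded above on
$[1/4,\infty)$ by an absolute multiple of $\Phi$. Since $\psi\circ d$ is
$1$-Lipschitz, Cauchy--Schwarz gives
$$\int_{1/4}^2|M'|\,dt\le\int_{1/4\le t\le2}|\nabla b|\ll\sqrt{\Phi\lambda}.$$
Now \eqref{step1} follows from $M=(tM)'-tM'$.

\emph{Step 2.} Where $t>2$ and $td<1$, take a lift of $z$ with $|b|=d$. Its
derivative $\dot z=dz/d\tau$ does not depend on the lift. We show that
\begin{equation}\label{step2}
\int_{t>2,\ td<1}|\dot z|^2\le\Phi .
\end{equation}
For $t\ge2$ put $U=t\psi(d)+\frac12\max(0,1-td)^2$. Where $td<1$ we have
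$U=\frac12+\frac12Q(\im z)-tQ(b)$, and near $td=1$ the added term has Lipschitz
first derivatives. With \eqref{lap} this gives
$$\Delta U\ge1_{\{td<1\}}|\dot z|^2-e .$$
Also $U\ge1/2$, with equality when $t=2$. So $P(t)=\int_{\im\tau=t}U\,ds$ has
non-negative right derivative at $t=2$, while $P(t)/t\to M(\infty)$. Hence
$\int_{t>2}\Delta U\le M(\infty)$, which gives \eqref{step2}.

\emph{Step 3.} Fix, once and for all, a smooth Hermitian metric on the Lie algebra
of the universal elliptic curve that is the Euclidean metric of $\C$ when $t\ge2$.
It extends over the cusp. Let $\Omega$ be the Chern form on $C$ of the dual metric.
Then $\int_C\Omega=\lambda$, and $\Omega$ is supported on the complement $C_0$ of
the discs $t>2$. On $C_0$ we take $\tau$ in the usual fundamental domain; then
$|\Omega|\ll ds\,dt$.

Let $\rho(c)$ be the distance from $z(c)$ to $0$ in $\Lambda\otimes E_c$. At a bad
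point, either $\rho\to\infty$ or $z$ extends to a section of the semi-abelian model.
A non-zero vector of $\Lambda+\tau\Lambda$ has Euclidean length at least
$\min(1,t)\ge\sqrt3/2$. So there is an absolute $\rho_0\in(0,1)$ such that, on the
open set $\rho<2\rho_0$ of $C$, the shortest lift of $z$ is a holomorphic section
of $\Lambda\otimes\operatorname{Lie}E$. It has isolated zeros, because $z\ne0$.

Fix a smooth function $\chi$ on $(0,\infty)$ with $\chi(\rho)=\log\rho$ for
$\rho\le\rho_0/2$ and $\chi$ constant for $\rho\ge\rho_0$, and put
$u=\chi(\rho)$. Where $\rho<\rho_0/2$, the Poincar\'e--Lelong formula gives
$dd^cu\ge\Omega$. Where $\rho_0/2\le\rho\le\rho_0$, we have
$|\Delta u|\ll|\dot z|^2$ outside $C_0$, and
$|\Delta u|\ll|\dot z|^2+1\ll e+1$ on $C_0$, since
$\dot z=b+2it\,\partial b/\partial\tau$. Now $\int_Cdd^cu=0$, and $td\le\rho$
outside $C_0$. So \eqref{step2} gives
$$\lambda\ll\Phi+\operatorname{area}\{c\in C_0:\rho(c)\ge\rho_0/2\}.$$
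On the last set, $d(a)\gg1$ or $d(b)\gg1$. Up to sign, $a$ is the value of $b$ at
the point of $\widetilde C$ with parameter $-1/\tau$, and both $\tau$ and $-1/\tau$
have imaginary part in $[1/4,2]$. So the area is bounded by means of
\eqref{step1}. Thus $\lambda\ll\Phi+\sqrt{\Phi\lambda}$, and therefore
$\lambda\ll\Phi$.
\end{proof}

\section{The class $12H_g-D_g$ away from its exceptional locus}

We first treat the interior, in all characteristics. Let $n=2$ if $\ch k\ne2$,
and $n=3$ if $\ch k=2$.

\begin{proposition}\label{forms}
Suppose that $A\in\sA_g(k)$ has no elliptic factor, and that $a$ is rational with
$$a>12-\frac{12}{(n^2+1)g+1}.$$
Then some multiple of $aH_g-D_g$ has a section that does not vanish at $A$.
\end{proposition}

\begin{proof}
We construct a modular form over $\Z[1/n]$ and estimate its order at the boundary
over $\C$. Choose a normal integral scheme $S$, finite and surjective over
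$\sA_g\otimes\Z[1/n]$ and \'etale over it in characteristic zero, over which the
universal abelian scheme $X$ has a symmetric theta divisor $\Theta$ and $X[n]$ is
constant. Fix a point of $S(k)$ over $A$. As before we suppress the powers needed
to clear denominators and torsion. Put $\sM=\sN^{1/2}$ and $H=H_g$.

By the key formula \cite[I.5]{FC}, $\Theta$ is the divisor of a section $\theta$ of
$\sM\otimes H^{1/2}$. Units on $S_\C$ are locally constant, as $g\ge2$. So over
$\C$ this is, up to a constant, Riemann's theta function with a characteristic. For
$x\in X[n]$ the translate $\theta_x$ is a section of the same bundle. Write
$A=\prod A_i$ with $A_i$ indecomposable, of dimension $g_i\ge2$, and put
$$\Sigma=\prod_i\big(A_i[n]\setminus\{0\}\big)\subset X[n].$$
For $x\in\Sigma$, the divisors of $\theta$ and $\theta_x$ on $A$ have no common
component.

Since $H$ is ample on $S$, there is $w$ such that $\sN\otimes H^w$ is generated by
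finitely many sections $t_j$. For a large integer $N$ put
$s_i=[N]^*\sum_jc_{ij}t_j$ for $1\le i\le g-1$, where the $c_{ij}$ are
indeterminates. For $x\in\Sigma$ consider the resultant
$$R_x=\langle\theta,\theta_x,s_1,\dots,s_{g-1}\rangle,$$
a section of the Deligne pairing of these $g+1$ line bundles; see \cite[\S1]{Z} for
the pairing and its metric. The divisor of $R_x$ is the push-forward of the
intersection of the $g+1$ divisors, and on the total space this intersection is
proper. So $R_x$ is regular, and it is a polynomial in the $c_{ij}$ that does not
vanish identically at $A$. The isometry $[2]^*\sM\cong\sM^4$ shows that a power of
$\langle\sM,\dots,\sM\rangle$ is isometrically trivial. So the coefficients of
$R_x$ are modular forms on $S$, of weight
\begin{equation}\label{weight}
\delta\,(1+O(N^{-2})),\qquad\text{where }\delta=g!\,(2N^2)^{g-1}.
\end{equation}

Now work over $\C$. Let $\omega$ be the invariant Chern form of $\sM$ on a fibre.
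The formula for the Deligne metric gives
$$\delta^{-1}\log\|R_x\|\le I_x+\frac1{2N^2}\sum_i\sup\log\|s_i\|,$$
where
$$g!\,I_x=\int\log\|\theta\|\,\omega^g+\int_\Theta\log\|\theta_x\|\,\omega^{g-1}.$$
Choose any symplectic basis and any period matrix $\tau_0$, let $\tau$ be obtained
by adding $it$ to the $(1,1)$ entry of $\tau_0$, and let $t\to\infty$. For bounded
$c_{ij}$ we have $\sup\log\|s_i\|\le o(t)$, since the $t_j$ are combinations of
second order theta functions whose coefficients are bounded by Koecher's principle.

Write points of the fibre as $a'+\tau b$, with $a',b$ real. Translation does not
change $I_x$, so we may take $\theta$ to have characteristic zero. Estimating the
theta series term by term gives, uniformly on the fibre,
$$\log\|\theta\|\le u+o(t),\qquad\log\|\theta_x\|\le u_x+o(t),$$
where $u=-\pi t\|b_1\|^2$, $u_x=-\pi t\|b_1+\xi\|^2$ and $\xi=b_1(x)$. The second
derivative of $\|b_1\|^2$ on $\R/\Z$ is $2$ minus twice the Dirac mass at $1/2$.
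Hence
$$(\omega+dd^cu_x)\wedge\omega^{g-1}/g!=(1-\eta/g)\,\nu+(\eta/g)\,\nu',$$
where $\nu$ is the Haar probability measure, $\nu'$ is the uniform probability
measure on $\{b_1+\xi=1/2\}$ and $\eta=t\,((\im\tau)^{-1})_{11}\to1$. This measure
is positive. So, by the Poincar\'e--Lelong formula (applied to smoothings of $u_x$),
\begin{align*}
g!\,I_x&\le\int u_x\,\omega^g+\int\log\|\theta\|\,(\omega+dd^cu_x)\wedge\omega^{g-1}+o(t)\\
&\le\int u_x\,\omega^g+\int u\,(\omega+dd^cu_x)\wedge\omega^{g-1}+o(t).
\end{align*}
The mean of $\|b_1\|^2$ is $1/12$, and $\|\frac12-\xi\|^2=\frac1{12}+B_2(\xi)$.
Therefore
\begin{equation}\label{growth}
I_x\le-2\pi t\Big(\frac1{12}+\frac{B_2(\xi)}{2g}\Big)+o(t).
\end{equation}

The map $x\mapsto e^{2\pi i\xi}$ is a non-trivial character of $X[n]$. Its mean over
$\Sigma$ is a non-empty product of numbers $-1/(n^{2g_i}-1)$, and so is at least
$-1/(n^4-1)$. This is where the absence of elliptic factors is used. For $n=2,3$
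and $\xi\in\frac1n\Z$,
$$B_2(\xi)=\frac{1+(n^2-1)\cos2\pi\xi}{6n^2}.$$
So the mean of $B_2(\xi)$ over $\Sigma$ is at least $1/(6(n^2+1))$.

For each $x\in\Sigma$ choose a coefficient of $R_x$ that does not vanish at $A$,
and let $F$ be the product of these. By \eqref{weight} and \eqref{growth}, if $N$ is
large then the weight of $F$ is at most $a$ times its order in
$e^{2\pi i\tau_{11}}$, for every choice of symplectic basis. The same then holds
for the non-leading coefficients of the characteristic polynomial of $F$ over
$\sA_g\otimes\Z[1/n]$. These are modular forms of level one, and one of them is
non-zero at $A$. As $\sA_g^P\otimes\Z[1/n]$ is normal and its boundary is
irreducible and flat, a power of this form is a section of a multiple of
$aH_g-D_g$. Now restrict it to $k$.
\end{proof}

In characteristic zero we need a bound that does not decay with $g$, and for this
we use the following lemma. We make no claim of novelty for it: ideals with this
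vanishing property are studied, and applied to the singularities of theta divisors,
by Huang--Jiang \cite{HJ} and Meng--Popa \cite{MP}. We give a short proof from two
results on a complex ppav $(A,\Theta)$ with $\Theta$ irreducible.
\begin{enumerate}
\item[(a)] If $\Theta=Z+V$, for subvarieties $Z,V$ of positive dimensions $d$ and
$g-1-d$, then $Z$ is nondegenerate in the sense of Ran \cite[Theorem 1]{Sch}.
Consequently $Z+V'=A$ for every subvariety $V'$ of dimension at least $g-d$
\cite[\S2]{Sch}.
\item[(b)] Let $W$ be a subscheme of dimension $d$ with a nondegenerate component
of dimension $d$. Suppose that, for each $i$, the set of $\alpha\in\Pic^0A$ with
$H^i(I_W(\Theta)\otimes\alpha)\ne0$ has codimension at least $i$. Then $W$ is
integral, of class $[\Theta]^{g-d}/(g-d)!$ \cite{PP}, \cite[Theorem 2]{Sch}.
\end{enumerate}

\begin{lemma}\label{minimal}
Let $(A,\Theta)$ be an indecomposable complex ppav and $W$ a non-empty closed
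subscheme of dimension $d<g$, with ideal $I$. Suppose that
$H^i(I(2\Theta)\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\Pic^0A$. If $d=0$, then
$W$ is a reduced point. If $d>0$, then $W$ contains a subvariety of class
$[\Theta]^{g-d}/(g-d)!$.
\end{lemma}

\begin{proof}
Take $\Theta$ to be symmetric. Let $m:A\times A\to A$ be the addition, and consider
the subsheaves
$$\sF_1=I(\Theta)\boxtimes\sO(\Theta),\qquad\sF_2=\sO(\Theta)\boxtimes I(\Theta),\qquad
\sF_{12}=\sF_1\cap\sF_2=I(\Theta)\boxtimes I(\Theta)$$
of $\sF=\sO(\Theta)\boxtimes\sO(\Theta)$. Every section of $\sO(2\Theta)$ is even, so
the exchange of the two factors acts trivially on $m_*\sF$. Hence
$m_*\sF_1=m_*\sF_2=m_*\sF_{12}$. By hypothesis $R^im_*\sF_1=0$ for $i>0$. So
$Rm_*\sF_{12}\to Rm_*\sF_1$ has a section. Twist by $\alpha$ and apply the K\"unneth
formula: for every translate $\Theta'$ of $\Theta$, the map
$$H^*(I(\Theta'))\otimes H^*(I(\Theta'))\to H^*(I(\Theta'))\otimes H^*(\sO(\Theta'))$$
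is surjective. This map is zero unless $W\subset\Theta'$. So $H^*(I(\Theta'))=0$
unless $W\subset\Theta'$. In particular $\chi(I(\Theta))=0$, which settles the case
$d=0$.

Suppose that $d>0$. We have shown that the Fourier--Mukai transform of $I(\Theta)$ is
supported on $V=\{v:W+v\subset\Theta\}$. Its Chern character in codimension $d+1$
equals that of the transform of $\sO(\Theta)$, namely $\pm[\Theta]^{d+1}/(d+1)!$. So
$[\Theta]^{d+1}$ is a rational combination of classes of subvarieties of $V$. Let $Z$
be a $d$-dimensional component of $W$. The Pontryagin product of $[Z]$ and
$[\Theta]^{d+1}$ is non-zero, as one sees from a general complete intersection.
Therefore $Z+V_1=\Theta$ for some $V_1\subset V$ of dimension $g-1-d$. If $d=g-1$ we
are done. Otherwise, by (a), $Z$ is nondegenerate and $V$ has codimension $d+1$.
Since $H^i(I(\Theta'))=0$ for $i>d+1$, we can apply (b).
\end{proof}

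\begin{proposition}\label{zero}
Suppose that $k=\C$ and that the generic point of $C$ is a geometrically
indecomposable ppav of dimension $g\ge2$. Then $L_g.C\ge H_g.C$.
\end{proposition}

\begin{proof}
Let $\vartheta(\tau,z)$ be the product of the $4^g$ theta functions with half-integral
characteristics. We first bound its singularity at $z=0$ on an indecomposable
$(A,\Theta)$. Its divisor is $\sum_{x\in A[2]}(\Theta+x)=[2]^*[2]_*\Theta$, so
$\Gamma=4^{1-g}[2]_*\Theta$ is numerically equivalent to $\Theta$. For rational
$0<\gamma<2$, let $W$ be the subscheme defined by the multiplier ideal of
$\gamma\Gamma$. By Nadel's theorem \cite[9.4.8]{L2}, Lemma \ref{minimal} applies if
$W$ is non-empty.

Suppose that $W$ contains a subvariety $Z$ of class $[\Theta]^{g-d}/(g-d)!$, with
$d>0$. In a symplectic basis one sees that cup product with $[Z]$ is injective on
$H^1(A,\Z/2)$. So no non-zero class in $H^1(A,\Z/2)$ vanishes on a resolution of $Z$,
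and therefore $[2]^{-1}Z$ is irreducible. As $Z$ lies in the support of $\Gamma$, the
variety $[2]^{-1}Z$ lies in one of the $\Theta+x$, and hence in all of them. But these
divisors have no common point, because $|2\Theta|$ is base point free and is spanned
by their doubles. So $W$ is empty or a reduced point.

Since $[2]$ is \'etale, it follows that
$|z_1|^2\,|\vartheta|^{-8\gamma/4^g}$ is integrable near $0$, for any linear
coordinates $z_1,\dots,z_g$. Give the coordinates weights $0<w_1\le\dots\le w_g$, and
let $v$ be the weighted order at $0$. Integrating over the polydiscs
$|z_i|\le\rho^{w_i}$, letting $\rho\to0$ and then $\gamma\to2$, we get
\begin{equation}\label{lct}
\frac8{4^g}\,v(\vartheta)\le w_1+\sum w_i\le\frac32\sum w_i .
\end{equation}

Now consider $\Psi=(\vartheta(\tau,z)\vartheta(\tau,iz))^8$. The exponential factors in
the transformation law of the theta functions cancel in $\Psi$. Half of the factors of
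$\vartheta$ vanish to order $1/8$ in $e^{2\pi i\tau_{11}}$. So, if $l$ is sufficiently
divisible, the part of $\Psi^l$ of degree $j$ in $z$ is a section of
$$\Sym^j\mathbb E\otimes\sO\big(4^gl\,(8H_g-D_g)\big)$$
over $\sA_g^P$, where $\mathbb E$ is the Hodge vector bundle.

As in Xiao's method \cite{X}, we use the Harder--Narasimhan filtration of
$\mathbb E|_C$. This bundle is nef, by the semipositivity theorem of Griffiths and
Fujita, so its slopes, counted with multiplicity, satisfy
$0\le\mu_1\le\dots\le\mu_g$. On a general fibre take coordinates adapted to the
filtration, with weights $w_i=\mu_i+\eta$, where $\eta>0$. In characteristic zero
the graded pieces of the induced filtration on $\Sym^j\mathbb E|_C$ are semistable.
So the initial term of $\Psi^l$ gives a non-zero section of the tensor product of
$\sO(4^gl(8H_g-D_g))$ and a semistable bundle of slope at most
$v(\Psi^l)=16\,l\,v(\vartheta)$. By \eqref{lct},
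$$(8H_g-D_g).C+3\sum w_i\ge0 .$$
Letting $\eta\to0$ gives $D_g.C\le11H_g.C$.
\end{proof}

\begin{theorem}\label{final} \textup{(= Theorem \ref{main})} Let $g\ge2$.
\begin{enumerate}
\item[(i)] $\eps_g\ge1/(g+1)$.
\item[(ii)] If $\ch k=p>0$ and $g\ge5$, then $\eps_g\le12(p^2-1)/g$.
\item[(iii)] If $\ch k=0$, then $\eps_g\ge\eps_0:=\min(1,\kappa)$.
\item[(iv)] If $Z\not\subset A^P_{1,g-1}$ is a subvariety of dimension $d$, then
$$L_g^d.Z\ge\big(\eps_g/(1+\eps_g)\big)^d(13H_g-D_g)^d.Z .$$
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) and (iii) together. Put $\eps=1/(g+1)$ for (i). For (iii) put
$\eps=\eps_0$, and assume, by the Lefschetz principle, that $k=\C$.

Consider first a family of ppavs of dimension $h\le g$ whose geometric generic member
has no elliptic factor. Then $L_h.C\ge\eps H_h.C$. For (i) this follows from
Proposition \ref{forms}, applied at a general point of $C$, since
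$12/(10h+1)>1/(g+1)$. For (iii), apply Proposition \ref{zero} to each indecomposable
factor. This deals with the curves that meet $A_g$.

Now let $C$ lie in the boundary but not in $A^P_{1,g-1}$. In the notation of
Proposition \ref{split}, we have just seen that $L_{g'}.C\ge\eps\lambda(B')$. Each $z_j$
is non-zero, so $\Phi(E_j,z_j)\ge\eps\lambda(E_j)$. For (iii) this is Proposition
\ref{analytic}. For (i) it follows from Proposition \ref{transfer}, since $r\le g-1$ if
there is any $E_j$, and $2/(g+4)\ge1/(g+1)$. Adding gives
$L_g.C\ge\eps\lambda(B)=\eps H_g.C$.

(ii) One of $h=g-2$ and $h=g-3$ is prime to $p$. Multiply the $h$-dimensional family
of Proposition \ref{example} by a fixed Jacobian of dimension $g-h$. The general member
has no elliptic factor, so
$$\eps_g\le12-\frac{12h}{h+p^2-1}=\frac{12(p^2-1)}{h+p^2-1}\le\frac{12(p^2-1)}g .$$

(iv) Put $G=13H_g-D_g=L_g+H_g$, which is ample, and $\gamma=\eps_g/(1+\eps_g)$. Then
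$(L_g-\gamma G).C\ge0$ for every curve $C\not\subset A^P_{1,g-1}$. This applies to a
general complete intersection curve on $Z$, so
$(L_g-\gamma G).N_1\cdots N_{d-1}.Z\ge0$ for all ample classes $N_i$, and hence for all
nef ones. In particular $L_g^{i+1}G^{d-i-1}.Z\ge\gamma\,L_g^iG^{d-i}.Z$ for
$0\le i<d$, and (iv) follows.
\end{proof}

\begin{corollary}\label{base}
Let $a$ be rational. If $12-1/(g+1)\le a<12$, then the stable base locus of
$aH_g-D_g$ meets $A_g$ exactly in the set of ppavs with an elliptic factor. If
$\ch k=p>0$, $g\ge5$ and $a<12-12(p^2-1)/g$, then it also contains ppavs with no
elliptic factor.
\end{corollary}

\begin{proof}
For $a<12$ the class is negative on the $j$-lines that cover $A^P_{1,g-1}$. So the first
statement follows from Proposition \ref{forms}. In the second case the class is negative
on the curve used to prove Theorem \ref{final}(ii).
\end{proof}

\end{document}
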